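# What a stealth field can hide: A sharp bound on the entropy of stealth black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the possible thermodynamics of a Schwarzschild black hole with a stealth scalar field in Horndeski gravity, for all static hair whose radial profile does not depend on the mass. The theories admitting such hair are parametrized by one free function of two variables, and the field equations leave the entropy $\mathcal S(A)$ unrestricted. The absence of ghost and gradient instabilities forces $0<d\mathcal S/dA\le 1/4G$. This bound is sharp: every entropy function obeying it is realized without these instabilities near any given mass. When the correction to the area law is small enough, one theory does so for all sufficiently heavy black holes. In particular, we construct a *bona fide stealth*, with exactly the thermodynamics of general relativity, whose scalar field propagates.

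## I. Introduction

Most tests of gravity with black holes probe the metric, and there are modified theories that such tests cannot separate from general relativity. Write the field equations as $G_{\mu\nu}=T_{\mu\nu}$, with all additional terms collected on the right. A solution is called stealth when the extra field is non-trivial and yet

$$G_{\mu\nu}=0,\qquad T_{\mu\nu}=0. \tag{1.1}$$

Stealth fields were first found on the BTZ black hole [1]. Schwarzschild examples followed in Horndeski theory, with shift symmetry [2] and without it [3], and recently for conformal scalars [4]. Their perturbations are a known difficulty, since the scalar mode is often strongly coupled [5] or does not propagate [6].

A stealth field can still affect thermodynamics. Minamitsuji and Maeda [7] found constant rescalings of the mass and entropy in Horndeski and Proca theories. Erices, Guajardo and Lara [8] found shifts in Einstein–Gauss–Bonnet gravity. Bakopoulos, Karakasis and Papantonopoulos [9] analyzed three solutions with Euclidean methods. Two showed shifts, while the third, which they named the *bona fide stealth*, did not. They attributed the difference to whether the extra field obeys a differential or an algebraic equation. Kubizňák, Mann and Milička [10] later remarked that Proca hair built from Killing vectors does not seem to enter the thermodynamics either. These works proceed solution by solution. They leave open which shifts are possible, and which are compatible with well-behaved perturbations.

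In this work we answer both questions in the full Horndeski theory, for static hair $\phi(r)$ with $\phi'\neq0$ and the same profile for every mass. We call such hair *frozen*. We call a solution *healthy* if its three polarizations have positive kinetic and gradient terms at high frequency, in every direction, on and outside the horizon. We set $G=1$, where $G$ is the coupling of gravitational waves far from the black hole, and define $Z=4\,d\mathcal S/dA$. Our findings are the following.

1. The theories in which Schwarzschild carries frozen stealth hair for every mass are parametrized by one arbitrary function $\mathcal H(r,M)$. Every smooth $Z(M)$ occurs.
2. A healthy solution satisfies
$$0<Z\le1 . \tag{1.2}$$
3. Conversely, if a smooth $Z(M)$ obeys (1.2) near a mass $M_0$, there is a theory with this $Z$ in which all black holes with mass close to $M_0$ are healthy.
4. If $Z\le1$ and $Z=1+O(M^{-3/2})$ at large $M$, there is a theory with this $Z$ in which all sufficiently heavy black holes are healthy.

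The case $Z=1$ of the last statement is a bona fide stealth with a propagating scalar. An algebraic field equation is therefore not needed for thermodynamic invisibility.

We borrow several tools. Using a family of solutions as coordinates on field space is familiar from two-dimensional dilaton gravity [11]. The first-order form of the action is that of [12]. Stability conditions for static Horndeski backgrounds were obtained in [13, 14], and the structure of the principal symbol in [15].

The paper is arranged as follows. In Sec. II we classify the theories, compute their thermodynamics, and prove the bound and its converses. Sec. III contains our conclusions. The conditions for health are derived in the Appendix.

## II. Thermodynamic Analysis

### A. Theories with a stealth Schwarzschild family

With $y=\nabla_\mu\phi\nabla^\mu\phi=-2X$ and $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$, the Horndeski action [16] is

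$$\begin{aligned}I=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big\{&G_2-G_3\Box\phi+G_4R-2G_{4y}\big[(\Box\phi)^2-\phi_{\mu\nu}\phi^{\mu\nu}\big]+G_5G^{\mu\nu}\phi_{\mu\nu}\\&+\tfrac13G_{5y}\big[(\Box\phi)^3-3\Box\phi\,\phi_{\mu\nu}\phi^{\mu\nu}+2\phi^\mu_\nu\phi^\nu_\lambda\phi^\lambda_\mu\big]+\xi(\phi)R^2_{GB}\Big\}.\end{aligned}\tag{2.1}$$

The Gauss–Bonnet term is displayed separately because it corresponds to a logarithmic $G_5$. We take $G_i(\phi,y)$ and $\xi$ to be smooth for $\phi>0$, $0\le y<1$.

A redefinition of $\phi$ preserves the form of (2.1), so a frozen family can be written as

$$ds^2=-y\,dt^2+\frac{dr^2}{y}+r^2d\Omega^2,\qquad \phi=r,\qquad y=1-\frac{2M}r. \tag{2.2}$$

If this solves the field equations, it is automatically stealth. Any function of $(\phi,y)$ is a function of $(r,M)$. A prime denotes the derivative along a solution, at fixed $M$. The subscript $M$ denotes the derivative at fixed $r$, so that $\partial_y=-\frac r2\partial_M$.

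To obtain the equations, take $ds^2=-a^2dt^2+d\rho^2+b^2d\Omega^2$ and write a dot for $d/d\rho$. Let $u=\dot\phi=\sqrt y$, $\kappa_1=\dot a/a$ and $\kappa_2=\kappa_3=\dot b/b$, and let $e_n$ be the elementary symmetric polynomials of the $\kappa_i$. The Hessian of $\phi$ has eigenvalues $\dot u$ and $u\kappa_i$, and

$$R=-\frac{2(ab^2e_1)^{\cdot}}{ab^2}+2e_2+\frac2{b^2},\qquad G^\rho_\rho=e_2-\frac1{b^2},\qquad ab^2R^2_{GB}=8\big[\dot a(\dot b^2-1)\big]^{\cdot}.$$

After integrations by parts, the Lagrangian in braces becomes

$$L=A_0+A_1e_1+A_2e_2+A_3e_3+(B_0+B_1\kappa_1)/b^2. \tag{2.3}$$

With $U=2\int_0^u u^2G_{3y}\,du$ and $\sigma=4\xi_\phi-yG_{5y}$, the coefficients are

$$\begin{aligned}&A_0=G_2+yG_{3\phi}-uU_\phi,\qquad A_1=2uG_{4\phi}-U,\qquad A_2=2G_4-4yG_{4y}-yG_{5\phi},\\&A_3=-2u\sigma,\qquad B_1=2\int_0^u\sigma\,du,\qquad B_0=2G_4+yG_{5\phi}+uB_{1\phi}-8y\xi_{\phi\phi}.\end{aligned}\tag{2.4}$$

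We define

$$2\mathcal F=B_0-\dot B_1,\qquad 2\mathcal G=A_2+A_3\kappa_1,\qquad 2\mathcal H=A_2+A_3\kappa_2. \tag{2.5}$$

These are the graviton coefficients of [13], normalized to one in general relativity. On (2.2) they read

$$\begin{aligned}&\mathcal F=G_4+\tfrac12yG_{5\phi}-4y\xi_{\phi\phi}-\frac{M\sigma}{r^2},\qquad \mathcal H=G_4-2yG_{4y}-\tfrac12yG_{5\phi}-\frac{y\sigma}r,\\&\mathcal G=\mathcal H+g,\qquad g\equiv\frac{(r-3M)\sigma}{r^2}.\end{aligned}\tag{2.6}$$

Applying $1-2y\partial_y$ to $\mathcal F$ gives the identity

$$y\sigma'-\frac M{r^2}\sigma=\mathcal F+ry\mathcal F_M-\mathcal H. \tag{2.7}$$

Now use $\phi$ as the radial coordinate. The action is $\frac14\int dt\,d\phi\,(a'\Pi+a\Sigma)$, where

$$\Pi=A_1b^2+2uA_2bb'+yA_3b'^2+B_1,\qquad u\Sigma=A_0b^2+2uA_1bb'+yA_2b'^2+B_0. \tag{2.8}$$

Varying $a$, $u$ and $b$ gives

$$\Pi'=\Sigma,\qquad a'\Pi_u+a\Sigma_u=0,\qquad \big[ub(a'b-ab')\mathcal H\big]'+a\mathcal F/u=0. \tag{2.9}$$

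The last equation combines $b$ times the $b$ equation with $-2a$ times the $a$ equation. The scalar equation follows from the Bianchi identity.

We require (2.9) to hold for $b=r$, $a=u$ and all $M$. The first equation is then the identity $\Sigma=\Pi_\phi+u'\Pi_u$ in $(\phi,u)$, with $u'=(1-u^2)/2ru$. Differentiating it in $u$ turns the second equation into $(\Pi_u/r)'=0$. The system is therefore equivalent to

$$\Sigma=\Pi',\qquad \Pi_u=4rZ(M),\qquad \mathcal F=\big[(r-3M)\mathcal H\big]', \tag{2.10}$$

for some function $Z(M)$, which we identify with $4\,d\mathcal S/dA$ below.

At the horizon $y=0$ we have $G_4=\mathcal H$ and $\Pi_u=2\partial_\phi(\phi^2G_4+4\xi)$. Together with (2.7), this gives

$$\sigma=4M^2\mathcal H',\qquad Z=\mathcal H+\tfrac12M\mathcal H_M+2M\mathcal H'\qquad\text{at }r=2M. \tag{2.11}$$

We can now show that **every smooth $\mathcal H(r,M)$ on $r\ge2M>0$ comes from a theory with the solutions (2.2)**. Given $\mathcal H$, define $\mathcal F$ by (2.10) and $Z$ by (2.11). With $y$ as the coordinate along each solution, (2.7) has the form $y\,d\sigma/dy-\sigma/2=j(y)$, with $j$ known and smooth. The homogeneous solution $\sqrt y$ is not smooth, so there is exactly one smooth solution,

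$$\sigma=-2j(0)+\int_0^1s^{-3/2}\,[\,j(sy)-j(0)\,]\,ds. \tag{2.12}$$

The couplings follow in order.

- Set $\xi_\phi=\sigma(\phi,0)/4$ and $G_{5y}=(4\xi_\phi-\sigma)/y$. Both are smooth.
- Solve the first of (2.6) for $G_4$. By (2.7), the second of (2.6) then returns the given $\mathcal H$.
- The equation $\Pi_u=4rZ$ reads $2r^2yG_{3y}=\Pi_u|_{G_3=0}-4rZ$. The right side is smooth and vanishes at $y=0$ by (2.11), so $G_3$ is smooth.
- The equation $u\Sigma=u\Pi'$ is algebraic in $G_2$. Since $\Pi$ is odd in $u$, $G_2$ is smooth in $y$.

Each step is forced, apart from the constant in $\xi$ and the functions $G_3(\phi,0)$ and $G_5(\phi,0)$. These only change the action by total derivatives. The classification is therefore complete.

### B. Mass and entropy

We follow the Euclidean method used in [9], fixing the boundary term by the variational principle [17]. Setting $a=Nu$, the Euclidean action is

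$$\mathcal I_E=\frac\beta4\int_{r_h}^\infty dr\,Nu\,(\Pi'-\Sigma)+\mathcal B,\qquad \beta=\frac1T=8\pi M. \tag{2.13}$$

The bulk term vanishes on shell. The variations keep $\phi=r$ at the boundaries, and for $N=1$ stationarity requires

$$\delta\mathcal B=-\frac\beta8\,\Pi_u\,\delta y\,\Big|_{r_h}^{\infty}. \tag{2.14}$$

At infinity $\delta y=-2\delta M/r$, which contributes $\beta Z\,\delta M$. At the horizon $\delta y=-4\pi\delta r_h/\beta$, which contributes $-\frac\pi2\Pi_u\,\delta r_h$. Both are finite and integrable. Comparing with $\mathcal I_E=\beta\mathcal M-\mathcal S$, we obtain

$$\mathcal M=\int Z\,dM,\qquad \mathcal S=\frac A4\,G_4(r_h,0)+4\pi\xi(r_h),\qquad \frac{d\mathcal S}{dA}=\frac Z4. \tag{2.15}$$

The first law $d\mathcal M=Td\mathcal S$ holds, and the heat capacity is $C=-8\pi M^2Z$. The additive constant in $\mathcal S$ can be set at will through the constant in $\xi$.

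The scalar is smooth on the bifurcation sphere, so Wald's formula [18] provides a check. The $G_4$ and Gauss–Bonnet terms give the two contributions in (2.15). The $G_5$ term involves the trace of $\phi_{\mu\nu}$ along the sphere, which is $2y/r=0$.

The functions $Z-1$ and $\sigma$ depend linearly on $\mathcal H-1$. For any function $c(M)$, substitution in (2.7) and (2.11) gives

$$\mathcal H=1+\frac{c(M)}r:\qquad \sigma=-c+(4c+6Mc_M)\,u\,\mathrm{artanh}\,u,\qquad Z=1+\frac{c_M}4. \tag{2.16}$$

Every smooth $Z(M)$ therefore occurs, which proves statement 1.

### C. The bound on the entropy

From now on $\mathcal H\to1$ as $r\to\infty$, which is our normalization of Newton's constant. It is convenient to introduce

$$w=2(r-3M)\mathcal H_M-4(\mathcal H-Z)-\frac{2\sigma}r. \tag{2.17}$$

Given (2.10), the relations (2.7) and (2.11) are equivalent to

$$w'=\frac{2(M\mathcal H'+g)}{r-2M},\qquad w=\frac\sigma M=4M\mathcal H'\ \ \text{at }r=2M. \tag{2.18}$$

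We show in the Appendix that a solution is healthy exactly when $\mathcal F$, $\mathcal G$, $\mathcal H$ and the following three functions are positive for $r\ge2M$:

$$\begin{aligned}\mathcal N_t&=Z\big[\mathcal H(\mathcal H+2r\mathcal H')-Z\mathcal F\big],\\ \mathcal N_r&=Z\big[\mathcal H(\mathcal H+w)-Z\mathcal G\big],\\ \mathcal N_\Omega&=\frac{\vartheta}{\mathcal F\mathcal G\mathcal H}+m_1m_2-\tfrac14(m_3-m_1-m_2)^2.\end{aligned}\tag{2.19}$$

Here

$$\begin{aligned}&(r-2M)\,\vartheta=(r-4M)w+4r(r-2M)g'-4(r-M)g+(2r^2-8Mr+12M^2)\mathcal H',\\&m_1=-\frac{6M\mathcal H'}{\mathcal F\mathcal H},\qquad m_2=-\frac{w-2g}{\mathcal G\mathcal H},\qquad m_3=\frac2{\mathcal F\mathcal G}\Big[\frac{M(\mathcal F-\mathcal G)}{r-2M}-r\mathcal G'\Big].\end{aligned}\tag{2.20}$$

By (2.18), $\vartheta$ and $m_3$ are regular at the horizon.

The bound follows from the no-ghost condition alone. Using (2.10),

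$$\mathcal N_t=\big[\,Zr\mathcal H^2-Z^2(r-3M)\mathcal H\,\big]'.$$

If $\mathcal N_t>0$, then $Z\ne0$ and the bracket is increasing. The bracket divided by $r$ tends to $Z(1-Z)$, and for an increasing function this limit cannot be negative. Hence $0<Z\le1$, which proves statement 2. In particular, **healthy frozen hair never makes the heat capacity positive**.

For the converses we need some control at infinity. With $h=\mathcal H-1$,

$$\mathcal N_t/Z=(1-Z)\mathcal F+\big[(r+3M)h+rh^2\big]'. \tag{2.21}$$

Suppose that $h$ is smooth in $(1/r,M)$ and vanishes at $1/r=0$. Then (2.7) gives $\sigma=O(\ln r)$ and $\sigma'=O(1/r)$, locally uniformly in $M$. Consequently $g$ and $rg'$ tend to zero, and $w$ has a finite limit. It follows that $\mathcal F$, $\mathcal G$, $\mathcal N_r$, $\mathcal N_\Omega$ and $r^2$ times the last term of (2.21) are jointly continuous in $(r,M)$ up to and including $r=\infty$.

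### D. Every entropy allowed by the bound occurs

Let $0<Z\le1$ near $M_0$, and choose units with $M_0=1$. At this one mass we may prescribe $\mathcal H(r)$ and $\sigma(r)$ freely, subject to $\sigma(2)=4\mathcal H'(2)$. Then (2.18) determines $w$, and (2.17) determines $\mathcal H_M$. The result is smooth provided that, at the photon sphere,

$$w+4(\mathcal H-Z)+\tfrac23\sigma=0\qquad\text{at }r=3. \tag{2.22}$$

We first ignore (2.22) and take $\mathcal H=1-\eta/r$ and $\sigma=\eta$. Then $\mathcal F=\mathcal G=1-3\eta/r^2$ and $w=2\eta(1-1/r)$. Uniformly in $r\ge2$,

$$\begin{aligned}\mathcal N_t/Z&=(1-Z)\mathcal F+\eta(3-\eta)/r^2,\\ \mathcal N_r/Z&=(1-Z)\mathcal G+\eta\,(2-4/r+3/r^2)+O(\eta^2),\\ \mathcal N_\Omega&=2\eta\,(1-6/r+12/r^2)+O(\eta^2).\end{aligned}\tag{2.23}$$

Neither quadratic in $1/r$ has a real root. We fix $\eta>0$ small enough that all six conditions hold.

Next we enforce (2.22) by a change in a thin layer. Let $p_1$ be a smooth function supported in $[-1,1]$ with $p_1(0)=1$. Let $p_2\ge0$ be smooth, supported in $[-2,2]$ and equal to one on $[-1,1]$. Add

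$$\Delta\sigma=\nu\,p_1\Big(\frac{r-3}\epsilon\Big),\qquad \Delta\mathcal H=-\Gamma\int_r^\infty p_2\Big(\frac{\bar r-3}\epsilon\Big)d\bar r,\qquad \Gamma>0.$$

Equation (2.22) fixes $\nu$, which has a finite limit independent of $\Gamma$ as $\epsilon\to0$. The functions $\mathcal H$, $\mathcal F$, $g$ and $w$ change by $O(\epsilon)$. Only $\mathcal H'$ and $g'$ change at order one, and only inside the layer.

For small $\epsilon$, the functions $\mathcal F$, $\mathcal G$, $\mathcal H$ and $\mathcal N_r$ therefore stay positive. So does $\mathcal N_t$, because it increases with $\mathcal H'$ and is unchanged beyond the layer. Outside the layer $\mathcal N_\Omega$ changes by $O(\epsilon)$. Inside it,

$$\mathcal N_\Omega=\frac{6\mathcal H'+12g'-w}{\mathcal H^3}+\frac{6w\mathcal H'}{\mathcal H^4}-\frac{(w-6g')^2}{4\mathcal H^4}+O(\epsilon), \tag{2.24}$$

with $w=4\eta/3+O(\epsilon)>0$. The leading expression grows linearly with $\mathcal H'$. Where $\Delta g'=0$, the change can only raise it. Where $\Delta g'\neq0$, we have $\Delta\mathcal H'=\Gamma$, while $g'$ is bounded independently of $\Gamma$. Choosing first $\Gamma$ large and then $\epsilon$ small makes $\mathcal N_\Omega$ positive everywhere.

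Finally, we extend the data to other masses by

$$\mathcal H(r,M)=\mathcal H(r)+(M-1)\mathcal H_M(r)+c(M)/r.$$

Outside the layer $\mathcal H(r)$ and $\mathcal H_M(r)$ are rational, and they extend to all $r>0$. By (2.16), we can choose $c$ with $c(1)=0$ so that (2.11) gives the prescribed $Z(M)$ for every $M$. By (2.18), the first two terms already give the correct $Z(1)$. Hence $c_M(1)=0$, and the data at $M=1$ are unchanged.

The continuity established in Sec. II C keeps $\mathcal F$, $\mathcal G$, $\mathcal H$, $\mathcal N_r$, $\mathcal N_\Omega$ and the last term of (2.21) positive for $M$ near 1. The first term of (2.21) is non-negative because $Z\le1$. This proves statement 3.

### E. A bona fide stealth with a propagating scalar

We now make all heavy black holes healthy at once. Let $Z\le1$ and $Z=1+O(M^{-3/2})$ at large $M$. With $x=r/M$ and $\varepsilon=(\ell/M)^{3/2}$, where $\ell$ is a constant of the theory, take

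$$\mathcal H=1+\varepsilon\,h_*(x)+\frac{c(M)}r,\qquad h_*=-\frac4x-\frac4{x^2}+\frac1{x^3}+\frac{10}{x^4},\qquad c=4\int_M^\infty(1-Z)\,dM. \tag{2.25}$$

The $h_*$ term contributes $\varepsilon\,[h_*(2)/4+h_*'(2)]=0$ to (2.11). By (2.16), the theory therefore has the prescribed $Z$.

The contributions of $h_*$ to $\sigma$ and $w$ are $\varepsilon M\sigma_*$ and $\varepsilon w_*$, where

$$\sigma_*=\frac16\Big(-29+\frac{239}x+\frac{124}{x^2}-\frac{864}{x^3}\Big),\qquad w_*=\frac13\Big(12+\frac{29}x-\frac{146}{x^2}-\frac{13}{x^3}+\frac{294}{x^4}\Big), \tag{2.26}$$

as one checks in (2.17) and (2.18).

To first order in $h$, the last term of (2.21) is $\tau\equiv[(r+3M)h]'$. To the same order, $\mathcal N_r/Z$ is $\zeta\equiv\mathcal H-Z+w-g$, and $\mathcal N_\Omega$ is $\vartheta$. With $s=x-2\ge0$ and $v=x-5\ge-3$, the contributions of $h_*$ to these three quantities are $\varepsilon$ times

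$$\begin{aligned}\tau_*&=\frac{16s^3+118s^2+241s+18}{x^5},\\ \zeta_*&=\frac{8s^5+101s^4+274s^3+51s^2+136s+36}{2x^5},\\ \vartheta_*&=\frac{432+s\,q}{3x^5},\qquad q=12v^4+409v^3+2523v^2+1140v+362.\end{aligned}\tag{2.27}$$

Since $409v^3\ge-1227v^2$, we have $q\ge1296v^2+1140v+362$, and this quadratic has negative discriminant. Thus $x^2\tau_*$, $\zeta_*$ and $\vartheta_*$ are positive and have positive limits at infinity. They are bounded below on $x\ge2$ by a positive constant.

By (2.16), the term $c/r$ contributes to $x^2\tau$, $\zeta$ and $\vartheta$ at most a constant times $|c|/M+|c_M|=O(M^{-3/2})$, uniformly in $x$. We fix $\ell$ so large that the $h_*$ term dominates.

The quantities $\mathcal F-1$, $\mathcal G-1$, $h$, $w$, $\vartheta$ and $m_i$ are then uniformly $O(\varepsilon)$. The nonlinear terms are $O(\varepsilon^2)$ in $\mathcal N_r$ and $\mathcal N_\Omega$, and $O(\varepsilon^2/x^2)$ in the last term of (2.21). All six conditions hold once $M/\ell$ is large enough, which proves statement 4.

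For $c=0$ we obtain

$$\xi=\frac94\,\ell^{3/2}\sqrt{\phi/2},\qquad \mathcal M=M,\qquad \mathcal S=\frac A4,$$

because the Gauss–Bonnet contribution to (2.15) cancels the correction from $G_4$. The free energy is that of general relativity, although the scalar propagates with a positive kinetic term everywhere outside the horizon.

As a second example, take $\mathcal S=A/4+\alpha\ln A$, so that $Z=1+4\alpha/A$. By statements 2 and 4, heavy black holes with this entropy can carry healthy frozen hair **if and only if $\alpha\le0$**. The same bound excludes, at large area, any entropy growing as a power of $A$ greater than one.

## III. Conclusions

We have determined the thermodynamics that frozen stealth hair can give to a Schwarzschild black hole in Horndeski gravity. The stealth condition alone allows any entropy, so the constant rescalings of earlier examples are very special. Requiring healthy perturbations leaves exactly the range $0<d\mathcal S/dA\le1/4G$. The heat capacity stays negative, and the entropy can never grow faster with the area than in general relativity.

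The bona fide stealths saturate this bound. Within our class they are characterized by the horizon condition $\mathcal H+\frac12M\mathcal H_M+2M\mathcal H'=1$, whether or not the scalar propagates.

The results have three limitations. Health is a high-frequency property, and we have not studied low-frequency modes or nonlinear stability. The couplings are reconstructed from the solutions and need not be analytic at the asymptotic point $1/\phi=0$, so the no-hair results of [19] for analytic couplings do not apply. Finally, the bound is proved for static, mass-independent profiles. Whether it extends to the time-dependent hair of [9], or to rotating black holes, remains open.

## Appendix A: High-frequency perturbations

Normalize the metric equations $\mathcal E^\mu_\nu$ to $-2G^\mu_\nu$ in general relativity, and the scalar equation $\mathcal E_\phi$ to $\Box\phi$ for $L=-y/2$. We use the orthonormal frame $(1,2,3,\rho)$, with $1=t$. Let $\Phi_\rho=\dot u$ and $\Phi_i=u\kappa_i$ be the Hessian eigenvalues. The sectional curvatures are $K_{\rho i}=-\dot\kappa_i-\kappa_i^2$ and $K_{ij}=\bar K_{ij}-\kappa_i\kappa_j$, where $\bar K_{ij}$ are those of the level sets of $\phi$.

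Reall [15] showed that in four dimensions the principal symbol is determined by three tensors. They are a symmetric tensor $C$ for the metric block, a tensor $\mathcal W$ with the Riemann symmetries for the mixed block, and a symmetric tensor $Y$ for the scalar block. On our backgrounds these are diagonal, and the diagonal linearized equations have the principal part

$$\delta\mathcal E_a=2\sum C_d\,\delta K_{bc}+\sum_{b\ne a}\mathcal W_{ab}\,\delta\Phi_b,\qquad \delta\mathcal E_\phi=\sum_aY_a\,\delta\Phi_a-\sum_{a<b}\mathcal W_{ab}\,\delta K_{ab}. \tag{A1}$$

The first sum runs over pairs $\{b,c\}$ not containing $a$, and $d$ is the remaining index.

The Horndeski equations are built from generalized Kronecker deltas. Each $K_{ij}$ therefore occurs linearly, with a coefficient free of the indices $i$ and $j$. The equations are thus fixed by the spherical case together with flat level sets having three independent $\kappa_i$. Both cases are covered by

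$$L=\sum_n A_ne_n+\sum_{\rm cyclic}(B_0+B_1\kappa_i)\bar K_{jk}.$$

With $P_i=\partial L/\partial\kappa_i$ and $Q_i=\partial_uP_i$, variation and the Bianchi identity give

$$\begin{aligned}\mathcal E_\rho&=L-uL_u-\textstyle\sum_i\kappa_iP_i,\\ \mathcal E_1&=A_0-A_2\kappa_2\kappa_3+B_0\bar K_{23}-u\,\partial_\phi P_1-\dot uQ_1+2C_3K_{\rho2}+2C_2K_{\rho3},\\ u\mathcal E_\phi&=\dot{\mathcal E}_\rho+\textstyle\sum_i\kappa_i(\mathcal E_\rho-\mathcal E_i).\end{aligned}\tag{A2}$$

Here $\dot{\bar K}_{ij}=-(\kappa_i+\kappa_j)\bar K_{ij}$, $2C_i=A_2+A_3\kappa_i$ and $2C_\rho=B_0-\dot B_1$. Hence $(C_1,C_2,C_3,C_\rho)=(\mathcal G,\mathcal H,\mathcal H,\mathcal F)$.

We differentiate (A2) with respect to the $\Phi_a$ at fixed $K_{ab}$, using $A_2=B_0-uB_{0u}$ and $A_3=-uB_{1u}$. On shell, and up to permutations of $(1,2,3)$,

$$\begin{aligned}&\mathcal W_{\rho1}=-Q_1,\qquad u\mathcal W_{12}=2\big[\kappa_3(C_\rho-C_3)-\dot C_3\big],\qquad Y_\rho=-L_{uu},\\&yY_1=-(uQ_1)^{\cdot}+(\kappa_1-\kappa_2-\kappa_3)uQ_1-2C_3(K_{12}-K_{\rho2})-2C_2(K_{13}-K_{\rho3})\\&\qquad\quad-u\kappa_2\mathcal W_{12}-u\kappa_3\mathcal W_{13}.\end{aligned}\tag{A3}$$

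On Schwarzschild, $\kappa_1=M/r^2u$, $\kappa_2=u/r$ and $K_{1\rho}=K_{23}=2M/r^3$. The other sectional curvatures equal $-M/r^3$. We need three relations.

- Since $\Pi=r^2P_1$, we have $\Pi_u=r^2Q_1+4r\mathcal H$, so $rQ_1=-4(\mathcal H-Z)$.
- Differentiating $P_2-P_1=(\kappa_1-\kappa_2)(A_2+A_3\kappa_2)-B_1/r^2$ in $u$ gives $rQ_2=w-2g$.
- At $\kappa_2=\kappa_3=u/r$ we have $r^2L=\kappa_1\Pi+u\Sigma$, and (2.9) gives $(u\Sigma)_u=\Pi_\phi$. Two derivatives in $u$ yield $r^2L_{uu}+4rQ_2+4\mathcal G=(\Pi_u)'=4Z$.

Substituting these and (2.18) in (A3), we find

$$r^2Y_1=4\big[\mathcal H-Z+(r+3M)\mathcal H'\big],\qquad r^2Y_\rho=4(\mathcal H-Z+w-g),\qquad r^2Y_2=\vartheta. \tag{A4}$$

The odd-parity graviton is healthy exactly when $\mathcal F,\mathcal G,\mathcal H>0$ [13], which we now assume. Let $D=\mathcal F\mathcal G\mathcal H^2$. We rescale the wave vector $k_a$, the metric perturbation $\gamma_{ab}$ and the coefficients by

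$$\hat k_a=\frac{k_a}{\sqrt{C_a}},\qquad \hat\gamma_{ab}=\frac{\gamma_{ab}}{\sqrt{C_aC_b}},\qquad \hat{\mathcal W}_{ab}=\frac{C_aC_b}D\mathcal W_{ab},\qquad \hat Y_a=\frac{C_a}DY_a .$$

The metric block becomes that of general relativity, and

$$r\big(\hat{\mathcal W}_{1\rho},\hat{\mathcal W}_{12},\hat{\mathcal W}_{\rho2},\hat{\mathcal W}_{23}\big)=(2m_0,m_1,m_2,m_3),\qquad m_0=2(\mathcal H-Z)/\mathcal H^2.$$

Use $\delta\Phi_a=-k_a^2\delta\phi$ and $\delta K_{ab}=\frac12(k_a^2\gamma_{bb}+k_b^2\gamma_{aa})-k_ak_b\gamma_{ab}$, with $k_1^2=-\omega^2$. A shift of the diagonal components $\hat\gamma_{aa}$ by $\lambda_a\delta\phi$ subtracts $\lambda_c+\lambda_d$ from $\hat{\mathcal W}_{ab}$, where $\{c,d\}$ is the complementary pair. We choose

$$r\lambda_2=r\lambda_3=m_0,\qquad r\lambda_\rho=m_1-m_0,\qquad r\lambda_1=m_2-m_0.$$

Only the $23$ component of the mixing survives. Its value is $\mu=(m_3+2m_0-m_1-m_2)/r$.

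By spherical symmetry we may set $k_3=0$. The even-parity graviton is then the shifted component $\psi=\hat\gamma_{33}$. The $33$ component of the trace-reversed metric equation and the scalar equation close on $(\psi,\delta\phi)$:

$$\begin{pmatrix}\sum_a\hat k_a^2&\frac12\mu\hat k_2^2\\[2pt] \frac12\mu\hat k_2^2&\sum_a\tilde Y_a\hat k_a^2\end{pmatrix}\begin{pmatrix}\psi\\ \delta\phi\end{pmatrix}=0. \tag{A5}$$

The coefficients are

$$\begin{aligned}r^2\tilde Y_1&=r^2\hat Y_1+2m_0m_1-m_0^2=\frac{4\mathcal N_t}{\mathcal F\mathcal H^4},\\ r^2\tilde Y_\rho&=r^2\hat Y_\rho+2m_0m_2-m_0^2=\frac{4\mathcal N_r}{\mathcal G\mathcal H^4},\\ r^2\tilde Y_2&=r^2\hat Y_2+(m_1-m_0)(m_2-m_0)+m_0m_3=\mathcal N_\Omega+\tfrac14r^2\mu^2.\end{aligned}\tag{A6}$$

The kinetic matrix in (A5) is positive definite exactly when $\tilde Y_1>0$. The gradient matrix is positive definite in every direction exactly when $\tilde Y_\rho>0$ and $\tilde Y_2>\mu^2/4$. These are the conditions $\mathcal N_t,\mathcal N_r,\mathcal N_\Omega>0$.

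As a check, $\mathcal N_t>0$ reproduces the no-ghost condition (39) of the second paper in [13]. The squared radial speed of the scalar, $\mathcal N_r/\mathcal N_t$, reproduces its Eq. (41).

## References

[1] E. Ayón-Beato, C. Martínez and J. Zanelli, arXiv:hep-th/0403228.

[2] E. Babichev and C. Charmousis, arXiv:1312.3204; T. Kobayashi and N. Tanahashi, arXiv:1403.4364.

[3] M. Minamitsuji and H. Motohashi, arXiv:1809.06611; J. Ben Achour and H. Liu, arXiv:1811.05369.

[4] "More on non-Noetherian conformal scalar fields," arXiv:2612.23170.

[5] C. de Rham and J. Zhang, arXiv:1907.00699; R. C. Bernardo and I. Vega, arXiv:2007.06006.

[6] S. Iteanu, arXiv:2611.38741.

[7] M. Minamitsuji and K. Maeda, arXiv:2308.01082 and arXiv:2403.08986.

[8] C. Erices, L. Guajardo and K. Lara, arXiv:2410.13719.

[9] A. Bakopoulos, T. Karakasis and E. Papantonopoulos, "To stealth or not to stealth: Thermodynamics of stealth black holes," arXiv:2410.14451.

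[10] D. Kubizňák, R. B. Mann and M. Milička, arXiv:2605.23077.

[11] J. Borissova and R. Carballo-Rubio, arXiv:2602.16773; J. Borissova, arXiv:2603.06786 and arXiv:2604.24101.

[12] J. Gleyzes, D. Langlois, F. Piazza and F. Vernizzi, arXiv:1304.4840.

[13] T. Kobayashi, H. Motohashi and T. Suyama, arXiv:1202.4893 and arXiv:1402.6740.

[14] R. Kase and S. Tsujikawa, arXiv:2110.12728.

[15] H. S. Reall, arXiv:2101.11623.

[16] G. W. Horndeski, Int. J. Theor. Phys. **10**, 363 (1974); T. Kobayashi, M. Yamaguchi and J. Yokoyama, arXiv:1105.5723.

[17] T. Regge and C. Teitelboim, Ann. Phys. **88**, 286 (1974); G. W. Gibbons and S. W. Hawking, Phys. Rev. D **15**, 2752 (1977).

[18] R. M. Wald, arXiv:gr-qc/9307038; V. Iyer and R. M. Wald, arXiv:gr-qc/9403028.

[19] M. Minamitsuji, K. Takahashi and S. Tsujikawa, arXiv:2204.13837.
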